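\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Dk}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Capillary inverse curvature flows: a short proof]{A short proof of the convergence of capillary inverse curvature flows in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan and Yang proved that a class of inverse curvature flows takes every strictly convex capillary hypersurface in the unit ball to a flat ball in finite time. We give a shorter proof under the same hypotheses. It follows the point of the hypersurface nearest to the origin, needs no rigidity theorem in the sphere, and bounds the speed by one explicit barrier. We also recover their Alexandrov--Fenchel inequalities, with the equality case.
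\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the convergence theorem of Pan and Yang \cite{PY} for inverse curvature flows in the unit ball. Let $n\ge2$ and $M=\bar\B^n$. All hypersurfaces $\Sigma=x(M)$ below are \emph{properly embedded}: the embedding $x$ sends the interior of $M$ into $\B^{n+1}$ and $\partial M$ into $\Sp^n$. Such a hypersurface, with unit normal $\nu$, is \emph{$\theta$-capillary} if
\[
\ip{x}{\nu}=-\cos\theta\quad\text{on }\partial M,
\]
and has \emph{free boundary} if $\theta=\frac\pi2$. Its principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ are the eigenvalues of $d\nu$, and $H=\sum_i\kappa_i$. It is \emph{strictly convex} if all $\kappa_i>0$ and \emph{weakly convex} if all $\kappa_i\ge0$. The basic weakly convex example is the flat ball
\[
C_{\theta,\infty}(e)=\{x\in\bar\B^{n+1}:\ip xe=\cos\theta\},\qquad e\in\Sp^n,\quad \nu=-e.
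\]

We consider families $\Sigma_t=x(M,t)$ that solve
\begin{equation}\label{flow}
\left\{\begin{aligned}
(\partial_tx)^\perp&=F(\kappa)^{-1}\nu&&\text{in }M\times[0,T),\\
\ip x\nu&=-\cos\theta&&\text{on }\partial M\times[0,T),\\
x(\cdot,0)&=x_0&&\text{on }M.
\end{aligned}\right.
\end{equation}
The hypotheses on $F$ are those of \cite{PY}.

\begin{assump}\label{assum}
The set $\Gamma\subset\R^n$ is an open, convex, symmetric cone containing $\Gamma^+=(0,\infty)^n$. The symmetric function $F$ is smooth on $\Gamma$ and continuous on $\bar\Gamma$, and
\begin{itemize}
\item[(i)] $F>0$ on $\Gamma$, $F=0$ on $\partial\Gamma$, and $F(1,\dots,1)=1$;
\item[(ii)] $F(\lambda\kappa)=\lambda F(\kappa)$ for $\lambda>0$;
\item[(iii)] $F_i:=\partial F/\partial\kappa_i>0$ on $\Gamma$ for every $i$;
\item[(iv)] $F$ and $F_*(\kappa):=F(\kappa_1^{-1},\dots,\kappa_n^{-1})^{-1}$ are concave on $\Gamma^+$.
\end{itemize}
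\end{assump}

\begin{thm}[{\cite[Theorem 1.2]{PY}}]\label{main}
Let $F$ satisfy Assumption \ref{assum}, let $\theta\in(0,\frac\pi2]$, and let $\Sigma_0=x_0(M)$ be smooth, strictly convex and $\theta$-capillary. Then \eqref{flow} has a unique maximal solution
\[
x\in C^\infty(M\times(0,T^*))\cap C^{2+\alpha,1+\frac\alpha2}(M\times[0,T^*))
\]
for some $\alpha>0$, and $T^*<\infty$. Every $\Sigma_t$ is strictly convex, and $\Sigma_t$ converges to a flat ball $C_{\theta,\infty}(e_*)$ as $t\to T^*$.
\end{thm}

\begin{rem}
Since \eqref{flow} prescribes only the normal velocity, uniqueness is up to reparametrization. The proof gives convergence in $C^{1,\beta}$ for every $\beta<1$, as graphs over a fixed disk, and the bound $T^*\le(1-\cos\theta)\max_{\Sigma_0}H$.
\end{rem}

For closed hypersurfaces, inverse curvature flows go back to Gerhardt \cite{Ger90} and Urbas \cite{Urb}. Lambert and Scheuer \cite{LS16} proved Theorem \ref{main} for the inverse mean curvature flow with free boundary, and Pan and Yang extended their method to general $F$ and $\theta$. Related constrained flows, which converge to spherical caps, are studied in \cite{SWX,WeX,HWYZ,PS}.

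The proofs in \cite{LS16,PY} first construct a weak limit of $\partial\Sigma_t$ in $\Sp^n$. A rigidity result (\cite{MS}, respectively an adaptation of \cite[Lemma A.1]{HWYZ}) shows that this limit either bounds a flat ball or lies in an open geodesic ball of radius $\theta$. In the second case, an argument with cones and interior spheres gives a height bound, and curvature estimates then exclude this case. We keep the order of their curvature estimates, but make two changes.

First, we follow the point $d(t)e(t)$ of $\Sigma_t$ nearest to the origin, where $|e(t)|=1$. If the principal curvatures are less than $1/r$, one convexity argument (Lemma \ref{near}) gives
\[
\ip x{e(t)}\ge d(t),\qquad -\ip\nu{e(t)}\ge\frac{\cos\theta+r}{d(t)+r}.
\]
If $d(t)\to\cos\theta$, the second inequality says that $\Sigma_t$ becomes flat. Otherwise the first is the height bound that we need. So the limit of the boundaries, the rigidity result and the separate height estimate all drop out.

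Second, we compare the speed $1/F$ with the barrier
\[
w=\ip{x+\cos\theta\,\nu}{e}-\varepsilon(2+|x|^2).
\]
Its first term satisfies exactly the same Robin condition as the speed, and its evolution equation is a sum of three standard ones. A few lines (Lemma \ref{speed}) then replace the long computation with a three-factor test function in \cite[Lemma 3.3]{PY}.

Several ingredients are borrowed. The function $\ip{x+\cos\theta\,\nu}e$ comes from Wang and Xia \cite{WaX}, and appears in the flows of \cite{WeX,PS}. The use of a quadratic term to bound the speed is due to Lambert and Scheuer \cite{LS16}, and subtracting a constant in the denominator is Tso's device \cite{Tso}. Lemma \ref{upper} has the proof given in \cite{PY}, and Lemma \ref{convex} shortens an argument of \cite{LS16,PY}. No result of those two papers is assumed. Besides standard facts on hypersurfaces and symmetric functions, and the parabolic theory stated in \S\ref{sec-conv}, the proof of Theorem \ref{main} quotes only the following classical form of Hadamard's theorem.

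\begin{thmA}[van Heijenoort \cite{vH}]
Let a connected $n$-manifold without boundary, $n\ge2$, be properly immersed in $\R^{n+1}$. Suppose that the immersion is locally the graph of a convex function, and near some point the graph of a strictly convex function. Then it is an embedding onto the boundary of a convex set.
\end{thmA}

Pan and Yang applied the flow to the quermassintegrals $W_j$ of Scheuer, Wang and Xia \cite{SWX}, recalled in \S\ref{sec-AF}. We give a short proof of this application too. Write $b_n=|\B^n|$.

\begin{thm}[{\cite[Theorem 1.3]{PY}}]\label{AF}
Let $\Sigma$ be smooth and weakly convex with free boundary, and put $\rho=(|\Sigma|/b_n)^{1/n}$. If $k\ge1$ and $2k+1\le n$, then
\begin{equation}\label{AFineq}
W_{2k+1}\ge A_k(\rho):=b_n\prod_{j=0}^k\frac{n-2j}{n+1-2j}\int_0^\rho\tau^{n-2k-1}(1-\tau^2)^k\,d\tau,
\end{equation}
with equality exactly for flat disks.
\end{thm}

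Expanding $(1-\tau^2)^k$ gives the sum in which \cite{PY} states the inequality.

In \S\ref{sec-pre} we prove the nearest point lemma and record the equations that we need. The a priori estimates are in \S\ref{sec-est}, and \S\ref{sec-conv} completes the proof of Theorem \ref{main}. Theorem \ref{AF} is proved in \S\ref{sec-AF}.

\section{Preliminaries}\label{sec-pre}

Throughout, $\theta\in(0,\frac\pi2]$ and
\[
c=\cos\theta\ge0,\qquad s=\sin\theta>0,\qquad \sigma=-\ip x\nu.
\]
We write $D$ for the Euclidean derivative, $\nabla$ for the connection of $\Sigma$, and $h$ for the second fundamental form, so that $\nabla_i\nabla_jx=-h_{ij}\nu$.

\subsection{Capillary hypersurfaces in the ball}
Let $\mu$ be the outward unit conormal of $\partial\Sigma$. The capillary condition reads
\begin{equation}\label{cap}
x+c\nu=s\mu\quad\text{on }\partial M.
\end{equation}
Put $q_i=(1+c\kappa_i)/s$. The next identities are known \cite{WaX,WeX}.

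\begin{lem}\label{bdry}
On $\partial M$ the conormal is a principal direction. In an orthonormal principal frame with $e_n=\mu$ we have, for $j<n$,
\begin{equation}\label{bd}
D_{e_j}\mu=q_je_j,\qquad \nabla_\mu h_{jj}=q_j(\kappa_n-\kappa_j),\qquad D_\mu(x+c\nu)=q_n(x+c\nu).
\end{equation}
\end{lem}

\begin{proof}
Differentiate \eqref{cap} in a direction $X$ tangent to $\partial M$. The normal component gives $h(X,\mu)=0$, and then $X=e_j$ gives the first identity. Differentiating $h(X,\mu)=0$ along $\partial M$ gives the second, by the Codazzi equation. Finally, $D_\mu(x+c\nu)=(1+c\kappa_n)\mu=q_ns\mu$.
\end{proof}

The following lemma contains all the global geometry in the proof of Theorem \ref{main}. Compare \cite[Proposition 2.16]{WeX} for its first inequality and \cite[\S2]{PS} for the bound $\sigma\ge c$. The last inequality is a version of Blaschke's rolling theorem.

\begin{lem}\label{near}
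Let $\Sigma$ be smooth and $\theta$-capillary, with $0<\kappa_i<1/r$ for all $i$. Then $\Sigma$ has a unique point $de$ nearest to the origin, where $|e|=1$ and $c<d<1$. On all of $\Sigma$,
\begin{equation}\label{key}
\ip xe\ge d,\qquad c+r\le\sigma+r\le-(d+r)\ip\nu e.
\end{equation}
\end{lem}

\begin{proof}
The map $x_r=x-r\nu$ is an immersion with normal $\nu$, conormal $\mu$ and principal curvatures $\kappa_i/(1-r\kappa_i)>0$. Continue it beyond its boundary by the rays
\[
x_r(p)+\tau\mu(p),\qquad p\in\partial M,\quad\tau\ge0.
\]
By \eqref{bd}, the differential of this map sends $e_j$ to $(1-r\kappa_j+\tau q_j)e_j$ and $\partial_\tau$ to $\mu$. So the rays form an immersed hypersurface with normal $\nu(p)$ and principal curvatures $0$ and $\kappa_j/(1-r\kappa_j+\tau q_j)$. The union is properly immersed and has no boundary. Locally it is the graph of a $C^1$, piecewise smooth function with nonnegative Hessian, hence of a convex function. By Theorem A it bounds a convex set with outer normal $\nu$. Each tangent hyperplane supports both $x_r(M)$ and the rays, so for every $p\in M$,
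\begin{align}
\ip{x(p)-x(p')}{\nu(p)}&\ge r\bigl(1-\ip{\nu(p)}{\nu(p')}\bigr)\ge0&&(p'\in M),\label{two}\\
\ip{\mu(p')}{\nu(p)}&\le0&&(p'\in\partial M).\label{ray}
\end{align}

Since $\nabla_i\sigma=-\kappa_i\ip x{e_i}$, at a critical point of $\sigma$ we have $x=-\sigma\nu$ and $\nabla^2\sigma=-h-\sigma h^2$. Suppose that $\sigma$ has an interior minimum at $p$. Then $\sigma(p)<0$, so $a=\nu(p)$ is a positive multiple of $x(p)$. Along $\partial M$, \eqref{two} gives $\ip{x(p)}\nu\le\ip x\nu=-c$, so $\ip a\nu\le0$; and \eqref{ray} gives $\ip a\mu\le0$. At a maximum point of $\ip xa|_{\partial M}$, the unit vector $a$ lies in the span of $\nu$ and $\mu$. There the Hessian of $\ip xa|_{\partial M}$ in the direction $e_1$ equals
\[
-\kappa_1\ip a\nu-q_1\ip a\mu>0,
\]
which is impossible. As $\sigma=c$ on $\partial M$, we conclude that $\sigma>c$ in the interior.

Now let $p_0$ maximize $\sigma$. It is an interior point, so $x(p_0)=de$ with $d=\sigma(p_0)\in(c,1)$ and $e=-\nu(p_0)$. Taking $p=p_0$ in \eqref{two} gives $\ip xe\ge d$, which shows that $de$ is the unique nearest point. Taking $p'=p_0$ gives the last inequality in \eqref{key}.
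\end{proof}

\subsection{Properties of the curvature function}
On $\Gamma^+$, homogeneity, concavity and symmetry give
\begin{equation}\label{F1}
\sum_iF_i\kappa_i=F,\qquad\sum_iF_i\ge1,\qquad(F_i-F_j)(\kappa_i-\kappa_j)\le0.
\end{equation}
The middle inequality is $F(1,\dots,1)\le F+\sum_iF_i(1-\kappa_i)$.

Write $\dot F$ and $\ddot F$ for the derivatives of $F$ as a function of a symmetric matrix. A concave symmetric function of the eigenvalues is a concave function of the matrix \cite{Dav}. Let $h=\operatorname{diag}(\kappa)>0$ and let $\eta$ be symmetric. Differentiating $F_*(h^{-1}-\tau h^{-1}\eta h^{-1})$ and $F(h+\tau\eta)$ twice at $\tau=0$ gives
\begin{equation}\label{F2}
\frac2F\bigl(\dot F^{kl}\eta_{kl}\bigr)^2-2\sum_{k,l}\frac{F_k}{\kappa_l}\eta_{kl}^2\le\ddot F(\eta,\eta)\le0.
\end{equation}

\subsection{Evolution equations}
Near an interior point we may parametrize the flow so that it moves normally. With this convention, put
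\[
f=\frac1F,\qquad \cL=\partial_t-f^2\dot F^{kl}\nabla_k\nabla_l,\qquad Q=f^2\sum_iF_i\kappa_i^2.
\]

\begin{lem}
For $t>0$, a solution of \eqref{flow} satisfies in the interior
\begin{gather}
\cL x=2f\nu,\qquad\cL\nu=Q\nu,\qquad\cL|x|^2=-4f\sigma-2f^2\sum_iF_i,\qquad\cL f=Qf,\label{ev}\\
\cL h_i^j=f^2\ddot F(\nabla_ih,\nabla^jh)-2f^3\nabla_iF\nabla^jF+Qh_i^j-2f(h^2)_i^j,\label{evh}
\end{gather}
and on the boundary
\begin{equation}\label{robin}
\nabla_\mu f=q_nf,\qquad\text{that is,}\qquad\nabla_\mu F=-q_nF.
\end{equation}
\end{lem}

\begin{proof}
For a normal variation with speed $f$ we have $\partial_t\nu=-\nabla f$ and $\partial_th_i^j=-\nabla_i\nabla^jf-f(h^2)_i^j$; see \cite[Chapter 2]{Ger06}. Together with $\nabla_i\nabla_jx=-h_{ij}\nu$ and $\nabla_i\nabla_j\nu=\nabla h_{ij}-(h^2)_{ij}\nu$, these give \eqref{ev}. Equation \eqref{evh} follows from Simons' identity
\[
\nabla_i\nabla_jF=\dot F^{kl}\nabla_k\nabla_lh_{ij}+\ddot F(\nabla_ih,\nabla_jh)+F^2Qh_{ij}-F(h^2)_{ij}.
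\]
On $\partial M$ write $\partial_tx=f\nu+V$ with $V$ tangent to $\Sigma_t$, so that $\partial_t\nu=-\nabla f+d\nu(V)$. Differentiating $|x|=1$ gives $s\ip V\mu=cf$. Hence
\[
0=\partial_t\ip x\nu=f-s\nabla_\mu f+c\kappa_nf.\qedhere
\]
\end{proof}

\section{Curvature estimates}\label{sec-est}

In this section $\Sigma_t$, $0\le t<T\le\infty$, is a strictly convex solution of \eqref{flow} with the regularity stated in Theorem \ref{main}. Fix $\Lambda\ge\max_{\Sigma_0}H$ and put $r=1/\Lambda$. By a \emph{new maximum} of a function $u$ we mean a point with $t>0$ at which $u$ attains its maximum over $M\times[0,t]$. There $\nabla_\mu u\ge0$ if the point is on $\partial M$, and otherwise $\nabla u=0$ and $\cL u\ge0$.

\begin{lem}\label{upper}
We have $H\le\Lambda$. Consequently $\kappa_i<1/r$, $f\ge r$ and $Q\le\Lambda f$.
\end{lem}

\begin{proof}
On $\partial M$, by \eqref{bd}, \eqref{robin} and \eqref{F1},
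\[
F_n\nabla_\mu H=-q_nF+\sum_{j<n}q_j(F_n-F_j)(\kappa_n-\kappa_j)<0.
\]
In the interior, by \eqref{evh}, \eqref{F2} and \eqref{F1},
\[
\cL H\le QH-2f|h|^2=f^2\sum_{i<j}\kappa_i\kappa_j(\kappa_i-\kappa_j)(F_i-F_j)-f|h|^2<0.
\]
So $H$ has no new maximum. The remaining claims follow from $F\le\max_i\kappa_i<H$ and \eqref{F1}.
\end{proof}

Thus Lemma \ref{near} applies to every $\Sigma_t$ with the same $r$. Let $d(t)e(t)$ be the nearest point of $\Sigma_t$.

\begin{lem}\label{mono}
We have $T\le(1-c)\Lambda$. As $t\to T$, the distance $d(t)$ decreases to some $d_*\ge c$, and $e(t)$ converges to some $e_*$. Moreover,
\begin{equation}\label{height}
\ip x{e_*}\ge d_*+r(T-t)\quad\text{on }\Sigma_t.
\end{equation}
\end{lem}

\begin{proof}
Fix $t'<T$, write $e'=e(t')$, and let $m(t)=\min_{\Sigma_t}\ip x{e'}$. Suppose that $m(t)>c$. On $\partial M$ we then have $s\nabla_\mu\ip x{e'}=\ip{x+c\nu}{e'}>0$, so every minimum point is interior. At such a point $\nu=-e'$ by convexity, and $\partial_t\ip x{e'}=-f\le-r$. So the locally Lipschitz function $m$ has derivative at most $-r$ almost everywhere on $\{m>c\}$. Starting from $m(t')=d(t')>c$ and going backward in time, we obtain
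\begin{equation}\label{back}
d(t)\ge m(t)\ge d(t')+r(t'-t)\qquad(0\le t\le t').
\end{equation}
Hence $d$ decreases and $rT\le1-c$. Applying \eqref{key} to $\Sigma_t$ at the minimum point, where $\nu=-e'$ and $\sigma=m(t)$, gives
\[
\ip{e(t)}{e(t')}\ge\frac{d(t')+r}{d(t)+r}.
\]
The right side tends to $1$ as $t,t'\to T$, so $e(t)$ converges. Letting $t'\to T$ in \eqref{back} gives \eqref{height}.
\end{proof}

\begin{lem}\label{speed}
If $d_*>c$, then $f$ is bounded on $M\times[0,T)$.
\end{lem}

\begin{proof}
Put $\varepsilon=(d_*-c)/4$ and
\[
w=\ip{x+c\nu}{e_*}-\varepsilon(2+|x|^2).
\]
By \eqref{height}, $\varepsilon\le w\le2$. On $\partial M$, \eqref{bd} and $q_n\ge1$ give
\[
\nabla_\mu w=q_n(w+3\varepsilon)-2\varepsilon s>q_nw,
\]
so $\nabla_\mu(f/w)<0$ by \eqref{robin}. A new maximum of $f/w$ is therefore interior, and there $\cL w/w\le\cL f/f=Q$. At that point \eqref{ev}, \eqref{F1} and Lemma \ref{upper} yield
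\begin{align*}
0\ge\cL w-Qw&=2f\ip\nu{e_*}-Q\ip x{e_*}+\varepsilon\Bigl(Q(2+|x|^2)+4f\sigma+2f^2\sum_iF_i\Bigr)\\
&\ge-(2+\Lambda)f+2\varepsilon f^2.
\end{align*}
So $f/w\le(2+\Lambda)/(2\varepsilon^2)$ at every new maximum. Thus $f/w$, and hence $f$, is bounded.
\end{proof}

\begin{lem}\label{convex}
If $d_*>c$, then $\kappa$ stays in a compact subset of $\Gamma^+$.
\end{lem}

\begin{proof}
Below, $C$ denotes positive constants independent of $t$. Since $F=0$ on $\partial\Gamma$, Lemmas \ref{upper} and \ref{speed} confine $\kappa$ to a compact subset of $\Gamma$. In particular $C^{-1}\le F_i\le C$. It remains to bound $\tilde H=\sum_i\kappa_i^{-1}$.

Differentiate the inverse of $h$ twice and use \eqref{evh}, the Codazzi equation and \eqref{F2}. This gives
\begin{align*}
\cL\tilde H&=-\sum_i\frac{f^2}{\kappa_i^2}\Bigl[\ddot F(\nabla_ih,\nabla_ih)+2\sum_{k,l}\frac{F_k}{\kappa_l}(\nabla_ih_{kl})^2-2f(\nabla_iF)^2\Bigr]-Q\tilde H+2nf\\
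&\le2nf\le C\tilde H.
\end{align*}
On $\partial M$, \eqref{bd} gives $\nabla_\mu h_{jj}\ge-q_j\kappa_j$ for $j<n$, and with \eqref{robin} it gives
\[
F_n\nabla_\mu h_{nn}=-q_nF+\sum_{j<n}F_jq_j(\kappa_j-\kappa_n)
=-q_n\kappa_n\sum_iF_i+\frac cs\sum_{j<n}F_j(\kappa_j-\kappa_n)^2.
\]
Thus $\nabla_\mu h_{ii}\ge-C\kappa_i$ for all $i$, and $\nabla_\mu\tilde H\le C\tilde H$.

We now use a standard weight (compare \cite[\S3]{LWZ}). Let $u=\log\tilde H-K|x|^2-Nt$, with $K$ so large that $\nabla_\mu u\le C-2Ks<0$. At an interior new maximum, $\nabla\log\tilde H=K\nabla|x|^2$, so
\[
0\le\cL u=\frac{\cL\tilde H}{\tilde H}+K^2f^2\dot F^{kl}\nabla_k|x|^2\,\nabla_l|x|^2-K\cL|x|^2-N\le C(1+K^2)-N.
\]
For large $N$ there is therefore no new maximum. Since $T<\infty$, $\tilde H$ is bounded.
\end{proof}

\section{Convergence to a flat ball}\label{sec-conv}

We first write the flow as a scalar equation. For a unit vector $e$, let $\Dk=\bar\B^{n+1}\cap e^\perp$. On $\bar\B^{n+1}\setminus\{\pm e\}$ use the coordinates
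\[
x=\sqrt{1-\tau^2}\,z+\tau e,\qquad(z,\tau)\in\Dk\times(-1,1),\qquad\text{so that}\quad\partial_\tau x=\frac{e-\tau x}{1-\tau^2}.
\]
Suppose that a hypersurface $\Sigma$ satisfies
\begin{equation}\label{trans}
\bigl\langle\ip xe\,x-e,\ \nu\bigr\rangle\ge\eta>0.
\end{equation}
Then $1-\tau^2\ge|\tau x-e|^2\ge\eta^2$ on $\Sigma$, and $a:=-\ip{\partial_\tau x}\nu\ge\eta$. So $z:\Sigma\to\Dk$ is a local diffeomorphism that preserves interior and boundary. It is thus a covering of a disk, hence a diffeomorphism. Therefore $\Sigma$ is a graph $\tau=\varphi(z)$, with $1-\varphi^2\ge\eta^2$ and $|D\varphi|\le1/\eta$. For such a graph,
\[
h_{ij}=a\varphi_{ij}+\ell_{ij},
\]
where $a$, $\ell_{ij}$ and the induced metric are smooth functions of $(z,\varphi,D\varphi)$. In particular, a curvature bound and \eqref{trans} bound $\varphi$ in $C^2$.

The normal $\nu$ is a negative multiple of the Euclidean gradient of $\tau-\varphi(z)$. Splitting this gradient on $\Sp^n$ into its radial and tangential parts, we see that \eqref{flow} becomes
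\begin{equation}\label{scalar}
\left\{\begin{aligned}
\partial_t\varphi&=-\frac1{aF}=:G(z,\varphi,D\varphi,D^2\varphi)&&\text{in }\Dk,\\
\varphi-\frac{\ip z{D\varphi}}{1-\varphi^2}&=\frac cs\Bigl(1-\varphi^2+\frac{|D'\varphi|^2}{1-\varphi^2}\Bigr)^{1/2}&&\text{on }\partial\Dk,
\end{aligned}\right.
\end{equation}
where $D'$ is the gradient along $\partial\Dk$. On the open set $U=\{h>0\}$ of its arguments, $G$ is smooth, concave in $D^2\varphi$, and has $\partial G/\partial\varphi_{ij}$ positive definite. The boundary condition is oblique, since it gives the normal derivative as a smooth function of $\varphi$ and $D'\varphi$. We use two standard facts about problems with these properties.
\begin{itemize}
\item[(P1)] For smooth initial data with $(z,\varphi,D\varphi,D^2\varphi)\in U$ that satisfy the boundary condition, there is a unique $C^{2+\alpha,1+\alpha/2}$ solution for a short time. Such solutions are smooth after the initial time. See \cite[\S8.5]{Lun} and \cite[Chapter XIV]{Lie}.
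\item[(P2)] If $(z,\varphi,D\varphi,D^2\varphi)$ stays in a compact subset of $U$ for a smooth solution on a bounded interval $[t_0,T)$, then all derivatives of $\varphi$ remain bounded as $t\to T$. This is the global $C^{2+\alpha}$ estimate for concave equations with oblique boundary conditions, followed by Schauder estimates. See \cite{Ura} and \cite[Chapter XIV]{Lie}.
\end{itemize}

Condition \eqref{trans} holds for the vector $e$ of Lemma \ref{near}. Indeed, with $\gamma=-\ip\nu e\le1$, the inequalities \eqref{key} give $0\le\sigma\le d\gamma$ and $\gamma\ge r/(1+r)$. Hence
\begin{equation}\label{trans2}
\bigl\langle\ip xe\,x-e,\ \nu\bigr\rangle=\gamma-\ip xe\sigma\ge(1-d)\frac r{1+r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{trans2} and (P1), every smooth strictly convex $\theta$-capillary hypersurface starts a unique solution for a short time. These local solutions fit together, after reparametrization, to a unique strictly convex solution from $\Sigma_0$ on a maximal interval $[0,T)$, with the stated regularity. Lemma \ref{mono} shows that $T<\infty$ and provides $d_*$ and $e_*$.

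Since $d(t)\le d(0)<1$ and $e(t)\to e_*$, \eqref{trans2} shows that for $t$ near $T$ the hypersurfaces $\Sigma_t$ satisfy \eqref{trans} with $e=e_*$ and a fixed $\eta$. So they are graphs of functions $\varphi(\cdot,t)$ that solve \eqref{scalar}, and these are bounded in $C^2$ by Lemma \ref{upper}.

Suppose that $d_*>c$. By Lemma \ref{convex} and (P2), $\Sigma_t$ converges smoothly to a strictly convex $\theta$-capillary graph. Then (P1) continues the strictly convex solution beyond $T$, a contradiction.

Therefore $d_*=c$. By \eqref{key},
\[
-\ip\nu{e(t)}\ge\frac{c+r}{d(t)+r}\longrightarrow1,\qquad c\le\sigma\le d(t)\longrightarrow c.
\]
So $\nu\to-e_*$ and $\varphi=\ip x{e_*}=\sigma+\ip x{\nu+e_*}\to c$ uniformly. By the $C^2$ bound, $\varphi\to c$ in $C^{1,\beta}(\Dk)$ for every $\beta<1$. The graph of the constant $c$ is $C_{\theta,\infty}(e_*)$. Since $F=0$ on it, no solution, convex or not, continues past $T$. Thus $T^*=T$.
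\end{proof}

\section{Proof of Theorem \ref{AF}}\label{sec-AF}

Now $\theta=\frac\pi2$, so $c=0$ and $\mu=x$ on $\partial M$. Let $E_j$ and $E_j^{\Sp}$ be the normalized $j$th mean curvatures of $\Sigma\subset\R^{n+1}$ and of $\partial\Sigma\subset\Sp^n$. The principal curvatures of the latter are $\kappa_1,\dots,\kappa_{n-1}$. Put $\lambda_k=2k/(n-2k+1)$. The odd quermassintegrals of the regions enclosed by $\Sigma$ and by $\partial\Sigma$ are
\begin{align*}
(n+1)W_1&=|\Sigma|,&(n+1)W_{2k+1}&=\int_\Sigma E_{2k}+\lambda_kW^{\Sp}_{2k-1},\\
W_1^{\Sp}&=\frac1n|\partial\Sigma|,&W_{2k+1}^{\Sp}&=\frac1n\int_{\partial\Sigma}E^{\Sp}_{2k}+\lambda_kW^{\Sp}_{2k-1}.
\end{align*}
By \cite{SWX}, along a family of free boundary hypersurfaces with normal speed $f$,
\begin{equation}\label{var}
\frac d{dt}W_j=\frac{n+1-j}{n+1}\int_{\Sigma_t}E_jf.
\end{equation}

The Newton tensor $\dot E_j$ is divergence free, so the field $\dot E_j(x^\top)$ has divergence $j(E_{j-1}+\sigma E_j)$. Its conormal component is $\frac jnE^{\Sp}_{j-1}$. Hence $W_j^{\Sp}-(n+1)W_j=\int_\Sigma\sigma E_j$, which gives
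\begin{equation}\label{rec}
\frac{|\partial\Sigma|}n-|\Sigma|=\int_\Sigma\sigma E_1,\qquad
W_{2k+1}-\lambda_kW_{2k-1}=\frac1{n+1}\int_\Sigma\bigl(E_{2k}+\lambda_k\sigma E_{2k-1}\bigr).
\end{equation}
Integrating by parts in \eqref{AFineq}, we find for $k\ge1$
\begin{equation}\label{ode}
\rho A_k'=(n-2k)(A_k-\lambda_kA_{k-1}),\qquad\text{and so}\qquad A_k(1)=\lambda_kA_{k-1}(1).
\end{equation}
Set $\delta_k=W_{2k+1}-A_k(\rho)$, so that $\delta_0=0$. For a flat disk, \eqref{rec} and \eqref{ode} give $\delta_k=0$ for all $k$.

\subsection{Strictly convex hypersurfaces}
We use the monotone quantity and the induction of \cite{PY}, but keep a remainder term.

\begin{prop}\label{strict}
Let $\Sigma$ be strictly convex with free boundary and $H\le\Lambda$, and let $d$ be its distance from the origin. There is $C=C(n,\Lambda)$ such that
\[
d^{n+1}\le C(1-\rho^n),\qquad|\log\rho|^{n+1+k}\le C\delta_k\quad(3\le2k+1\le n).
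\]
\end{prop}

\begin{proof}
Let $e$ be as in Lemma \ref{near}, and let $v$ be a unit vector with $|v+e|<d/2$. Then $\ip xv\le-d/2$ on $\Sigma$. On the boundary $\nabla_\mu\ip xv=\ip xv<0$, so $\ip xv$ has an interior maximum, where $\nu=v$ and $\sigma\ge d/2$. Thus the Gauss image of $\{\sigma\ge d/2\}$ contains all such $v$. The Jacobian of the Gauss map is $E_n\le\Lambda^{n-1}E_1$, so
\begin{equation}\label{gauss}
d^{n+1}\le C\int_\Sigma\sigma E_1.
\end{equation}

Run the flow with $F=E_1$ from $\Sigma$. The boundaries are convex and move outward, so by Theorem \ref{main}, $|\partial\Sigma_t|$ increases to $nb_n$. With \eqref{rec} and \eqref{gauss}, this gives the first claim. Also $\frac d{dt}|\Sigma_t|=n|\Sigma_t|$ and $|\Sigma_t|\to b_n$, so $\rho(t)=\exp(t-T^*)$.

Put $m=n-2k$. By \eqref{var}, the Newton--Maclaurin inequality $E_{2k+1}\le E_1E_{2k}$, \eqref{rec} and \eqref{ode},
\[
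\frac d{dt}\delta_k\le m\delta_k-m\lambda_k\Bigl(\delta_{k-1}+\frac1{n+1}\int_{\Sigma_t}\sigma E_{2k-1}\Bigr).
\]
Assume inductively that $\delta_{k-1}\ge0$. Since $W_{2k+1}\ge\lambda_kW_{2k-1}$, \eqref{ode} gives $\liminf_{t\to T^*}\delta_k\ge0$. Multiply the differential inequality by $\exp(-mt)$, integrate, and use $T^*\le\Lambda$:
\[
C\delta_k(t)\ge\int_t^{T^*}\Bigl(\delta_{k-1}(t')+\int_{\Sigma_{t'}}\sigma E_{2k-1}\Bigr)dt'\ge0.
\]
By \eqref{height}, $d(t')\ge r(T^*-t')$. Using \eqref{gauss} for $k=1$, and then the term $\delta_{k-1}$ for $k\ge2$, we obtain $C\delta_k(t)\ge(T^*-t)^{n+1+k}$. At $t=0$ this is the second claim.
\end{proof}

\subsection{Weakly convex hypersurfaces}
The papers \cite{LS17,PY} approximate by mean curvature flow. An inversion is enough.

Let $\widehat\Sigma$ be the closed region of the ball cut off by $\Sigma$ with outer normal $\nu$, and let $\Omega=\widehat\Sigma\cap\Sp^n$. The set $\widehat\Sigma\cup\{\tau z:z\in\Omega,\ \tau\ge1\}$ is closed and connected. It is locally convex, by the first computation in the proof of Lemma \ref{near} with $r=0$. By Tietze's theorem \cite{Tie}, a set with these three properties is convex. It contains a ray in each direction $z\in\Omega$, so $\ip z\nu\le0$ on $\Sigma$. For an interior point $v$ of $\Omega$ it follows that $\ip v\nu<0$ on $\Sigma$.

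For $R>1$, the inversion in the sphere with center $-Rv$ and radius $\sqrt{R^2-1}$ preserves the unit ball and angles. Its conformal factor is $(R^2-1)/|x+Rv|^2$. So it maps $\Sigma$ to a free boundary hypersurface $\Sigma^R$ with principal curvatures
\[
\frac{|x+Rv|^2\kappa_i-2\ip{x+Rv}\nu}{R^2-1},
\]
and these are positive for large $R$. As $R\to\infty$, $\Sigma^R$ converges smoothly to the mirror image of $\Sigma$ in $v^\perp$. Proposition \ref{strict} therefore applies to $\Sigma^R$ with a fixed $\Lambda$, and in the limit
\[
C\delta_k\ge|\log\rho|^{n+1+k}\ge0.
\]
This proves \eqref{AFineq}. If equality holds, then $\rho=1$, so the first claim of Proposition \ref{strict} gives $d(\Sigma^R)\to0$. By \eqref{key}, the oscillation of the normal of $\Sigma^R$ tends to zero. Hence $\nu$ is constant on $\Sigma$, and $\Sigma$ is a flat disk.\qed

\end{document}
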